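# Global zero delay synchronization in driven coupled map lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two logistic map lattices that exchange delayed signals and share a driver are known from simulations to synchronize without lag. We determine when they do so from all initial conditions. For logistic parameter $3<a\le3.973$, synchronization is exponential for every delay and lattice size once the driver's share of the update exceeds $1-3/[a(a-2)]$. This bound is sharp, and it allows a response weight $3/2$ times that permitted by Lipschitz criteria. We also find the critical drive to first order in the mutual coupling. At $a=4$ every delay lowers it. For $a\le3.9$ and general driving signals, even delays lower it and odd delays raise it. The error caused by parameter mismatch is bounded independently of delay and lattice size.

## I. Introduction

Suitably coupled chaotic systems synchronize [1], even when the coupling signal arrives late [2,3]. Distant units can also synchronize with no lag at all, as has been demonstrated for two lasers linked through a third [4,5].

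Santhanam and Arora [6] carried this idea to spatially extended systems. They coupled two logistic coupled map lattices (CMLs) with a delay, drove both by a third CML, and observed zero delay synchronization. Their analytical criterion is a linear estimate for vanishing mutual coupling. Numerically, they found that weak delayed coupling reduces the drive needed and that odd delays are less favourable than even ones. They left the explanation of both effects open.

Later theory has been mostly local. Linear stability is understood for long delays [7] and for maps of constant slope [8], and parity effects in logistic networks have been traced to period-two states [9]. Global criteria, such as that of Ref. [10] for undelayed lattices, rest on bounds for the slope of the map. The most general one we know for arbitrary delays is intrinsic stability [11]. For the present model it requires the largest slope times the total response weight to be less than one.

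In this paper we replace that condition by a sharp one and prove global versions of the two delay effects. We measure perturbations with a state-dependent weight, an idea taken from contraction analysis [12] and from Steinsaltz's work on random logistic maps [13]. The new ingredient is a weight whose estimate holds for all drives, survives averaging over neighbours and delayed inputs, and reaches the exact threshold.

The next section sets up the model. The later sections treat the threshold, its dependence on the delayed coupling, and parameter mismatch.

## II. Coupled map lattice

Let $f(x)=ax(1-x)$ with $3<a\le4$. On a ring of $L$ sites, the model of Ref. [6] is

$$z_{n+1}^i=(1-\epsilon)f(z_n^i)+\tfrac\epsilon2\,[f(z_n^{i-1})+f(z_n^{i+1})],\tag{1}$$

$$x_{n+1}^i=\Gamma\,[f(x_n^i)+\beta f(y_{n-k}^i)+\alpha f(z_n^i)]+\tfrac\epsilon2\,[f(x_n^{i-1})+f(x_n^{i+1})],\tag{2}$$

together with Eq. (2) with $x$ and $y$ exchanged. Here $0\le\epsilon<1$, $\alpha>0$, $\beta\ge0$, $k\ge1$ and $\Gamma=(1-\epsilon)/(1+\alpha+\beta)$. The total weights of the responses and of the driver are

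$$p=\epsilon+\Gamma(1+\beta),\qquad q=\alpha\Gamma=1-p .$$

Put $X=(4x-2)/(a-2)$, and define $Y$ and $Z$ likewise. Then $f$ becomes $T(X)=1-\mu X^2$, with $\mu=a(a-2)/4$.

A *node* $t=(i,n)$ of a response lattice has four *parents*:

- the direct parent $t^-=(i,n-1)$, of weight $\pi_0=\Gamma/p$;
- the neighbours $(i\pm1,n-1)$, of weight $\epsilon/(2p)$ each;
- the delayed parent $d=(i,n-1-k)$ on the other lattice, of weight $\eta=\beta\pi_0$.

These weights sum to one. We write $\langle\cdot\rangle$ for the weighted average over the parents of $t$. Both response lattices then obey

$$X_t=c_t-\lambda\langle X^2\rangle,\qquad \lambda=\mu p,\qquad c_t=p+q\,T(Z_{n-1}^i).\tag{3}$$

We allow any *drive of margin* $\Delta\ge0$, meaning any array $c_t$, common to both lattices, with

$$\lambda-1+\Delta\le c_t\le1 .\tag{4}$$

The history, at times $-k,\dots,0$, is taken in $[-1,1]$. All later states then lie in $[-1+\Delta,1]$. A driver with $|Z|\le1$ has margin $\Delta=2-\mu$.

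The restriction to $[-1,1]$ only removes a transient. For $a=4$ this interval is the whole state space. For $a<4$ the state space is $|X|\le m_*=2/(a-2)$, and $\mu m^2-1<m$ for $1\le m<m_*$. Suppose all $z_0^i\in(0,1)$. Then $m_n=\max(1,\max_i|Z_n^i|)$ satisfies $m_0<m_*$ and $m_{n+1}\le\max(1,\mu m_n^2-1)$, so it reaches 1 in finite time. After that, if the parents of a response node are bounded in modulus by $m\in[1,m_*]$, its value lies between $-m+q(2-\mu)$ and 1. Hence the responses also enter $[-1,1]$ in finite time.

We say that **property (S)** holds if there are $C,\omega>0$, independent of $L$, the drive and the history, such that

$$\max_i|X_n^i-Y_n^i|\le Ce^{-\omega n}\max_{i,\,-k\le m\le0}|X_m^i-Y_m^i| .$$

The Lipschitz matrix of Eq. (3) has row sums $2\lambda$. The criterion of Ref. [11] therefore reads $\lambda<1/2$.

## III. Zero delay synchronization

The function

$$\Psi(\Lambda)=\frac{(2\Lambda-1)^2(16\Lambda+1)}{108\,\Lambda}$$

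increases from $0$ to $13/324$ on $[1/2,3/4]$. Let $\Lambda=\Lambda(\Delta)$ be the largest number in this interval with $\Psi(\Lambda)\le\Delta$. Thus $\Lambda>1/2$ whenever $\Delta>0$, and $\Lambda=3/4$ for $\Delta\ge13/324$.

**Theorem 1.** *Let $\lambda<\Lambda(\Delta)$ and $\rho=\sqrt{\lambda/\Lambda}$. Consider two solutions of Eq. (3) with the same drive of margin $\Delta$, whose histories differ by at most $D_0$. At time $n\ge1$ they differ by at most*

$$C_1\,\rho^{\lfloor(n-1)/(k+1)\rfloor}D_0,$$

*where $C_1$ depends only on $\lambda$ and $\Delta$. In particular, (S) holds for every $k$.*

*Proof.* For $\Delta>0$ put $K=2\Lambda/(2\Lambda-1)$ and

$$W(X)=\min\{1,\;K(1-|X|)\}.$$

For $\Delta=0$ put $W=1$. We claim that at every node

$$4\lambda^2\langle X^2W(X)\rangle\le\rho^2\,W(X_t),\qquad 4\lambda^2\langle X^2\rangle\le C_2^2\,W(X_t),\tag{5}$$

with $C_2$ depending only on $\Delta$. This is immediate for $\Delta=0$, so let $\Delta>0$.

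The function $\varphi(S)=S\,W(\sqrt S)$ equals $S$ up to $\sqrt S=1/(2\Lambda)$, and equals $K(S-S^{3/2})$ beyond that point. Since $1/(2\Lambda)\ge2/3$, the second piece is decreasing as well as concave. So $\varphi$ is concave, with maximum $1/(4\Lambda^2)$.

Let $S=\langle X^2\rangle$. Jensen's inequality gives $\langle X^2W\rangle\le\varphi(S)$. For the first claim it therefore suffices to bound $4\lambda\Lambda\varphi(S)$ by each of $1$, $K(1-X_t)$ and $K(1+X_t)$.

(i) We have $4\lambda\Lambda\varphi(S)\le\lambda/\Lambda\le1$.

(ii) Since $\Lambda\le3/4$, we have $K\ge4\Lambda$. Hence $4\lambda\Lambda\varphi(S)\le K\lambda S\le K(1-X_t)$.

(iii) With $r=\sqrt S$, we have $\varphi(S)\le Kr^2(1-r)$ and $1+X_t\ge\Delta+\lambda(1-r^2)$. We need

$$\lambda\,[4\Lambda r^2(1-r)+r^2-1]\le\Delta .$$

Over $r\ge0$ the bracket is largest at $r=(4\Lambda+1)/(6\Lambda)$, where it equals

$$\frac{(4\Lambda+1)^3}{108\Lambda^2}-1=\frac{\Psi(\Lambda)}{\Lambda}.$$

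The left side is thus at most $\Psi(\Lambda)\le\Delta$.

The second claim in (5) follows from $W(X_t)\ge\min\{1,K\lambda S,K\Delta\}$ and $4\lambda^2S\le\min\{9/4,K\lambda S\}$.

Now consider the forced variational equation along any solution,

$$\xi_t=-2\lambda\langle X\xi\rangle+e_t .$$

Write $\xi=h+e$, where on history nodes we set $h=0$ and $e=\xi$. Suppose that each parent $j$ of $t$ satisfies $|h_j|\le N_j\sqrt{W(X_j)}$. The Cauchy–Schwarz inequality and (5) then give $|h_t|\le N_t\sqrt{W(X_t)}$, with

$$N_t=\rho\max_jN_j+C_2\max_j|e_j| .$$

We start this recursion from $N=0$ on the history. If $|\xi|\le D_0$ there and there is no forcing, then $N_t\le C_2D_0/(1-\rho)$ for $n\le k+1$. This bound gains a factor $\rho$ in each further block of $k+1$ steps. By linearity, with a forcing bounded by $e_*$,

$$|\xi_t|\le C_1\left[\rho^{\lfloor(n-1)/(k+1)\rfloor}D_0+e_*\right],\qquad C_1=1+\frac{C_2}{1-\rho}.\tag{6}$$

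Join the two histories by a straight segment. Estimate (6), with $e_*=0$, holds along every interpolating solution, and integrating it along the segment proves the bound. Finally, exchanging the lattices turns a solution $(X,Y)$ into a solution $(Y,X)$ with the same drive. Comparing these two solutions gives (S). ∎

The proof treats one node at a time. It remains valid on any graph, with any delays up to $k$, and with node-dependent weights and $\lambda_t\le\lambda$, provided (4) holds at each node.

For the lattice driver, $2-\mu\ge13/324$ means $a\le a_*=1+\sqrt{716}/9=3.973\ldots$

**Theorem 2.** *Let $3<a\le a_*$ and $p^\circ=3/[a(a-2)]$.*

*(a) Suppose $p<p^\circ$, that is,*

$$\epsilon<p^\circ\quad\text{and}\quad\alpha>(1+\beta)\,\frac{1-p^\circ}{p^\circ-\epsilon}.\tag{7}$$

*Then $x_n^i-y_n^i\to0$ exponentially in Eqs. (1) and (2), for every $k$ and $L$, every driver state $z_0\in(0,1)^L$ and every response history in $[0,1]$.*

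*(b) Suppose the periodic points of $f$ accumulate at $1/2$. Then $p^\circ$ cannot be increased. For every $p<1$ with $3/4<\mu p<5/4$, there are $\epsilon,\alpha,\beta,k$ giving that value of $p$, and a periodic orbit of Eq. (1), for which an open set of response histories never synchronizes.*

The hypothesis in (b) holds whenever $f$ has no attracting or neutral cycle [14].

*Proof.* Part (a) is Theorem 1, applied after the transient described in Sec. II.

For (b), take a spatially uniform periodic driver with $Z_0$ so close to 0 that $c=1-q\mu Z_0^2$ satisfies $3/4<\lambda c<5/4$. The map $F(X)=c-\lambda X^2$ then has an attracting two-cycle. Choose disjoint closed intervals $I_1,I_2$ around its points, each mapped by $F$ into the interior of the other.

Let $k+1$ be a multiple of the driver's period. At times $n\equiv1\pmod{k+1}$ the drive equals $c$, so

$$|X_t-F(Y_d)|\le\lambda(1-\eta),\qquad |Y_t-F(X_d)|\le\lambda(1-\eta).$$

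At fixed $p$, we can bring $\eta$ arbitrarily close to 1 by taking $\epsilon$ small and $\beta$ large. If all sites then have $X\in I_1$ and $Y\in I_2$ at time $-k$, the same holds at all times $n\equiv1\pmod{k+1}$. ∎

For $\epsilon=0.1$, the required ratio $\alpha/(1+\beta)$ compares as follows.

| $a$ | Lipschitz criterion | Eq. (7) |
|---|---|---|
| 3.7 | 3.13 | 1.39 |
| 3.9 | 4.30 | 1.95 |

The same gain is available at $a=4$ if the driving signal stays slightly above zero. A signal $f(z)\ge b$ has margin $2qb$. Hence $b=13/405$ already extends the synchronizing range from $p<1/4$ to $p<3/8$. This covers, after a transient, any logistic driver lattice whose own parameter lies in $(3,3.96]$.

Obstructions at fixed parameters come from exact solutions. Let the drive be spatially uniform and $k$-periodic, and let $w_n=c_n-\lambda w_{n-1}^2$ be $2k$-periodic. Then

$$X_n^i=w_n,\qquad Y_n^i=w_{n+k}\tag{8}$$

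solves Eq. (3), because $Y_{n-k}=X_n$ and $X_{n-k}=Y_n$. This solution is unsynchronized unless $w$ is $k$-periodic.

For example, put the driver at its nontrivial fixed point. The scalar map then has a fixed point with multiplier $-p(a-2)$, and it has a two-cycle when $p>1/(a-2)$. So for odd $k$, even with $\epsilon$, $\beta$ and $L$ fixed, the bound $p^\circ$ is within a factor $a/3$ of the best possible.

Equation (8) also shows that no global theorem can cover the point simulated in Ref. [6], namely $a=4$, $\epsilon=0.1$, $\alpha=\beta=1$, $k=26$. Put the driver on its two-cycle $Z=(1\pm\sqrt5)/4$. The two-step scalar response map $G$ has a fixed point with multiplier $-4p^2=-1.96$. Points $w$ just to its left satisfy $G^2(w)<w<G(w)$, and a continuous interval map with such a point has a two-cycle [15]. Thus $w_n$ can have period four, which divides 52 but not 26.

## IV. Sensitivity to parameters

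We now ask how the threshold moves with $\beta$ and $k$. Drives range over all those of margin $\Delta=2-\mu$, and we consider two cases.

| Case | Range | $\lambda^\circ$ | $X^\circ$ | $g$ |
|---|---|---|---|---|
| A | $a=4$ | $1/2$ | $-1$ | 1 |
| B | $a\le3.9$, so that $\Delta\ge1/7$ | $3/4$ | $2/3$ | 2 |

Put $p^\circ=\lambda^\circ/\mu$, assume $\epsilon<p^\circ$, and let $M=(1-\epsilon)/(p^\circ-\epsilon)$. Let $\alpha_c$ be the infimum of those $\alpha_0$ for which (S) holds at all $\alpha>\alpha_0$. Theorem 1 gives $\alpha_c\le(M-1)(1+\beta)$.

### 1. No mutual coupling, and odd delays

In case A with $\beta=0$, the driver orbit $z\equiv0$ gives $c=\lambda-1$. For $\lambda>1/2$ it supports the unsynchronized solution $X\equiv-1$, $Y\equiv1-1/\lambda$.

In case B, take $c\equiv1$ and $\lambda>3/4$, so that the scalar map has a two-cycle. Placing the lattices in opposite phases of this cycle gives a solution if $\beta=0$. By Eq. (8) it also gives one if $k$ is odd. Therefore

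$$\alpha_c=M-1\quad(\beta=0),\qquad\alpha_c=(M-1)(1+\beta)\quad(\text{case B, odd }k).\tag{9}$$

### 2. Effect of delays

**Theorem 3.** *Let $\beta>0$. Let $k\ge1$ be arbitrary in case A and even in case B. There is an absolute constant $C_*$ such that (S) holds whenever*

$$\lambda<\lambda^\circ+\frac{g\,\eta}{(1+C_*k\sqrt\beta\,)^2}.\tag{10}$$

*Property (S) fails if $m(1-2\eta)>1$, where $m=2\lambda$ in case A and $m=\sqrt{1+4\lambda}-1$ in case B. Consequently, as $\beta\to0$ with $a,\epsilon,k$ fixed,*

$$\alpha_c=\begin{cases}M-1-(1+M)\,\beta+O(\beta^{3/2}),&\text{case A},\\[2pt] M-1-\left(1+\tfrac53M\right)\beta+O(\beta^{3/2}),&\text{case B}.\end{cases}\tag{11}$$

*In case A this remains true if only orbits of Eq. (1) are allowed as drives.*

For the model of Ref. [6] with $a=4$ and $\epsilon=0.1$, this reads $\alpha_c=5-7\beta+O(\beta^{3/2})$.

To prove the theorem, put $s=(X+Y)/2$ and $u=(X-Y)/2$, so that $|s|+|u|\le1$. Let $\sigma=-1$ for the delayed parent and $\sigma=1$ for the others. Equation (3) becomes, without approximation,

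$$s_t=c_t-\lambda\langle s^2+u^2\rangle,\qquad u_t=-2\lambda\langle\sigma su\rangle.\tag{12}$$

We need a weight for which the analogue of (5) is tight only at $s=X^\circ$.

**Lemma.** *In each case there are a Lipschitz function $V>0$ on $[-1,1]$ and constants $\kappa,\delta_0,C_0>0$ with the following property. If $0\le\delta=\lambda-\lambda^\circ\le\delta_0$, then at every node*

$$4\lambda^2\langle s^2V(s)\rangle+\kappa\langle(s-X^\circ)^2\rangle\le(1+\gamma)V(s_t),\qquad\gamma=\frac{4\delta}{g}+C_0\delta^2 .\tag{13}$$

*Proof.* In case A take $V=\min\{1,\tfrac32-s\}$. Since $s_t\le1-\frac12\langle s^2\rangle$, we have $V(s_t)\ge\frac12\langle1+s^2\rangle$. Moreover,

$$\tfrac12(1+s^2)-s^2V(s)\ge\tfrac1{12}(1+s)^2 .$$

Indeed, the left side equals $(1-s)(1+s)/2$ for $s\le1/2$, and is at least $1/2-4/27>1/3$ for $s\ge1/2$. Averaging and multiplying by $4\lambda^2=1+4\delta+4\delta^2$ gives (13).

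In case B take, with a small $\nu>0$,

$$V=\min\left\{4-3s,\ \ \tfrac94,\ \ \nu+7(1-s),\ \ \nu+\tfrac{16}3(1+s)\right\}.$$

By (4) and (12), the four entries evaluated at $s_t$ are at least the parent averages of

$$\ell_1=1+3\lambda s^2,\quad\ell_2=\tfrac94,\quad\ell_3=\nu+7\lambda s^2,\quad\ell_4=\tfrac{16}3\left[\tfrac17+\lambda(1-s^2-u^2)\right],$$

respectively. With $U=4\lambda^2s^2V(s)$, it suffices to prove $U+\kappa(s-\frac23)^2\le(1+\gamma)\ell_j$ for each $j$.

First let $\lambda=3/4$ and $\nu=0$, and write $r=|s|$.

- For $s\ge0$, the bound $V\le4-3s$ gives $\ell_1-U\ge(3s-2)^2(3s+1)/4$. For $s\le0$, we have $U-\frac94s^2\le\frac34r^2(13-16r)\le\frac{2197}{2304}<1$, so $U<\ell_1$.
- For $s\ge0$, $s^2V\le s^2\min\{4-3s,7(1-s)\}$, whose maximum is $63/64$ at $s=3/4$. For $s\le0$, $s^2V\le64/81$. Hence $U<\ell_2$.
- From $V\le7(1-r)$ and $|u|\le1-r$ we get $U-\ell_4\le r(1-r)(\frac{63}4r-8)-\frac{16}{21}$. The numbers $\frac{21}4r$, $21(1-r)$ and $\frac{63}4r-8$ sum to 13. When all are positive, the arithmetic–geometric mean inequality gives $r(1-r)(\frac{63}4r-8)\le\frac4{441}(\frac{13}3)^3<\frac{16}{21}$. Hence $U<\ell_4$.

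These conclusions persist for a small $\nu>0$, which we now fix. Then also $U\le\frac{81}{16}s^2<\ell_3$. By compactness, the required inequalities for $j=2,3,4$ hold for small $\delta$ and $\kappa$.

For $j=1$, put $\Phi(s,\delta)=(1+2\delta)\ell_1-U$. We have shown that $\Phi(s,0)\ge2\kappa(s-\frac23)^2$ for small $\kappa$. Since $V(\frac23)=2$,

$$\partial_\delta\Phi(\tfrac23,0)=4+\tfrac43-\tfrac{16}3=0 .$$

As $\Phi$ is polynomial in $\delta$ with coefficients Lipschitz in $s$,

$$\Phi\ge2\kappa(s-\tfrac23)^2-C\delta\,|s-\tfrac23|-C\delta^2\ge\kappa(s-\tfrac23)^2-C_0\delta^2 .$$

Because $\ell_1\ge1$, this completes the proof. ∎

*Proof of Theorem 3.* By Theorem 1 we may assume $\delta\ge0$. Since $\eta\le\beta$, condition (10) implies $\delta\le2\min\{\beta,C_*^{-2}\}$. For large $C_*$ the lemma therefore applies, with $\gamma\le1$. Below, $C$ denotes absolute constants.

Fix $s$ from a given solution, and let $u$ be any solution of the linear equation in (12). Put $\varsigma=1$ in case A and $\varsigma=-1$ in case B, and set $v_t=\varsigma^nu_t/\sqrt{V(s_t)}$. Our assumption on $k$ gives $\varsigma^{k+1}=\varsigma$, which is the only use of parity in this estimate. Thus

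$$v_t=\langle\sigma bv\rangle,\qquad b_j=-2\lambda\varsigma s_j\sqrt{V(s_j)/V(s_t)} .$$

Let $R_t=1+\gamma-\langle b^2\rangle$. By (13), $\langle(s-X^\circ)^2\rangle\le CR_t$.

Let $b^\circ>0$ be the value of $b_j$ with $s_j$ replaced by $X^\circ$. Then $|b_j-b^\circ|\le C|s_j-X^\circ|$, and so $|\langle b^2\rangle-(b^\circ)^2|\le C\sqrt{R_t}$. It follows that

$$|b_j-1|\le C\left(|s_j-X^\circ|+\sqrt{R_t}+\gamma\right).\tag{14}$$

Expanding the square gives the identity

$$D_t:=\langle(\sigma v-bv_t)^2\rangle+R_tv_t^2=\langle v^2\rangle-(1-\gamma)v_t^2 .$$

Let $\|\cdot\|$ be the $\ell^2$ norm over nodes $t$ at times $1,\dots,N$. Put $E=\|v_t\|^2$, and let $E_0$ be the sum of $v^2$ over the history. Each node serves as a parent with total weight at most one, so

$$\sum_tD_t\le Q:=\gamma E+E_0 .\tag{15}$$

The direct parent has weight $\pi_0$. Its contribution to (15), together with (14), yields

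$$\|v_t-v_{t^-}\|+\|(s_{t^-}-X^\circ)v_{t^-}\|\le C\sqrt{Q/\pi_0}.$$

The difference $v_t-v_d$ is a sum of $k+1$ one-step increments, and increments within the history are controlled by $E_0$. Also, each delayed parent $d$ is either a history node or the direct parent of a node in our range. Hence

$$\|v_t-v_d\|\le Ck\sqrt{Q/\pi_0},\qquad\|(s_d-X^\circ)v_d\|\le C\sqrt{Q/\pi_0}.$$

By (14), these bounds imply $\|(b_d-1)v_t\|\le Ck\sqrt{Q/\pi_0}$.

The delayed parent has $\sigma=-1$, so (15) also gives $\|v_d+b_dv_t\|\le\sqrt{Q/\eta}$. Now write

$$2v_t=(v_d+b_dv_t)+(v_t-v_d)+(1-b_d)v_t .$$

Taking norms and using $\eta=\beta\pi_0$, we obtain

$$4\eta E\le(1+Ck\sqrt\beta)^2(\gamma E+E_0).$$

For large $C_*$, condition (10) implies $\gamma(1+Ck\sqrt\beta)^2<4\eta$. Here the term $C_0\delta^2$ in $\gamma$ is absorbed using $\delta\le2\min\{\beta,C_*^{-2}\}$. So $E$ is at most a fixed multiple of $E_0$, uniformly in $N$, $L$, the solution and the starting time.

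Exponential decay follows by Datko's argument [16]. Let $H_n$ be the sum of $v^2$ over times $n-k,\dots,n$, and let $J_n=\sum_{l\ge n}H_l$. We have shown that $J_n\le C_3H_n$ for some $C_3>1$. Hence $J_{n+1}=J_n-H_n\le(1-1/C_3)J_n$.

In the linear equation, $u_n^i$ depends on the history of at most $2n+1$ sites. Passing to the maximum norm thus costs only a factor $\sqrt{(2n+1)(k+1)}$, which proves (S).

For the converse, take the constant drive $c=\lambda-1$ in case A, which is the driver orbit $z\equiv0$. In case B take $c=1$. The synchronized fixed point, negative in case A and positive in case B, has multiplier $\varsigma m$.

Property (S) would pass to the equation linearized at this point. In case A, perturbations can be kept inside $[-1,1]$ by a common shift of $X$ and $Y$, which does not affect $u$ at first order. The linearized equation has solutions $u_n=(\varsigma\chi)^n$, where

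$$\chi^{k+1}-m(1-\eta)\chi^k+m\eta=0 .\tag{16}$$

If $m(1-2\eta)>1$, the left side is negative at $\chi=1$. There is then a root $\chi>1$, and (S) fails.

This failure occurs for $\lambda>\lambda^\circ+g\eta+O(\eta^2)$, which matches (10) to first order. For $\alpha$ within $O(\beta)$ of $M-1$, both boundaries take the form

$$\epsilon+\Gamma(1+\beta)=p^\circ+\frac{g}{\lambda^\circ}\,\Gamma\beta+O(\beta^{3/2}).$$

Larger $\alpha$ are covered by Theorem 1. Solving for $\alpha$ gives (11). ∎

The proof shows why delay helps. The difference between the lattices can avoid decay only by staying near one fixed point, where the delayed signal opposes it. At a fixed point of positive slope (case A), this opposition occurs for every delay. At one of negative slope (case B), the difference alternates in sign, and the opposition occurs only for even delays.

Strong mutual coupling is harmful. The roots of Eq. (16) have product of modulus $m\eta$. As $\beta\to\infty$ at fixed $\alpha$, this tends to $4(1-\epsilon)$ in case A and to $(a-2)(1-\epsilon)$ in case B. When the limit exceeds one, $\alpha_c\to\infty$. Together with (11), this places the lowest critical drive at an intermediate $\beta$, as in the dip reported in Ref. [6].

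## V. Robustness

The mismatch estimates of Ref. [6] account for the error made in a single step. Estimate (6) also controls its accumulation.

Let each occurrence of $f$ in the response equations use its own parameter in $[a-\delta_a,a]$. Let each response site use its own coupling in $[\epsilon-\delta_\epsilon,\epsilon]$, with $\delta_\epsilon\le\epsilon$. Keep the coordinates defined by $a$, and start all three lattices in $[-1,1]$. Suppose that

$$\Delta'=2-\mu-\frac{\delta_a}{a-2}\ge0,\qquad\lambda<\Lambda(\Delta').$$

Then, with $C_1$ evaluated at $\lambda$ and $\Delta'$,

$$\limsup_{n\to\infty}\ \max_i|x_n^i-y_n^i|\le C_1\left(\tfrac12\delta_a+2\delta_\epsilon\right).\tag{17}$$

To see this, note that a map with parameter $a'\le a$ becomes

$$X\mapsto\frac{a'-2}{a-2}-\frac{a'}{a}\,\mu X^2 ,$$

which lies between $T(X)-\delta_a/(a-2)$ and $T(X)$. Lowering $\epsilon$ lowers $p$. Every node therefore has the form (3), with its own weights, with $\lambda_t\le\lambda$, and with margin $\Delta'$.

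Interpolate linearly between the matched and mismatched parameters, keeping the history fixed. The derivative of the solution obeys the variational equation, with forcing at most $e_*=\delta_a/(a-2)+2\delta_\epsilon$. By (6), each lattice stays within $C_1e_*$ of its matched counterpart, and the matched lattices synchronize. Multiplying $2C_1e_*$ by $(a-2)/4$ gives (17). The constant depends on neither $k$ nor $L$.

## VI. Conclusions

For $3<a\le3.973$, two delay-coupled logistic CMLs with a common driver synchronize from all response histories when $p<3/[a(a-2)]$. The bound holds for every delay and lattice size. It is optimal over the class of drives (4), and also over lattice drivers whenever $f$ has no attracting or neutral cycle. We have further proved that weak delayed coupling lowers the critical drive, with the exact slopes (11), and have identified the role of the parity of the delay.

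Some questions remain open. For $3.973<a<4$, we know only that the delay-independent threshold in $\lambda$ lies between $\Lambda(2-\mu)$ and $3/4$. The parity result in case B concerns general drives, and its extremal drive is a constant signal rather than an orbit of Eq. (1). Finally, our thresholds apply to all initial conditions. The simulations of Ref. [6] show synchronization of typical orbits at weaker drive, where unsynchronized solutions such as (8) also exist. A proof in that regime would need statistical information about the driver lattice.
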